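\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,amscd,euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\ensuremath{\EuScript #1}}
\newcommand{\sS}{\mathcal S}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Non-functorial factorizations]{Model categories without functorial factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the projective model structure on small functors from spaces to spaces admits no functorial factorizations, and neither do its localizations used in the calculus of functors. In particular, the non-functorial version of Chorny's generalized small object argument cannot be improved to a functorial one. We also exhibit a proper, class-cofibrantly generated model category for which no other choice of cofibrations and fibrations restores functoriality. Its category of pro-objects has the same defect.

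These examples depend on the size of the category. A second obstruction involves only one involution. We use it to construct a model structure on topological spaces, with the usual weak equivalences, in which neither factorization can be made functorial. No additional set-theoretic hypotheses are used.
\end{abstract}

\maketitle

\section{Introduction}
Two forms of the factorization axiom for model categories are in use. Quillen \cite{Quillen} asks that every map have two factorizations, while Hovey \cite{Hovey} and Hirschhorn \cite{Hirschhorn} ask that these depend functorially on the map. For cofibrantly generated model categories the small object argument removes the difference.

Chorny \cite[Theorem~1.1]{Chorny} extended that argument to a proper class $I$ of maps, under two assumptions. The domains must be $\kappa$-small relative to $I$-cof for a single cardinal $\kappa$. Every map $f$ must receive a morphism $S(f)\to f$, with $S(f)\in I$-cof, through which all morphisms from elements of $I$ to $f$ factor. The resulting factorization is functorial if $S(f)\to f$ is, so the argument has a functorial and a non-functorial version. Model categories generated by such classes are called \emph{class-cofibrantly generated}.

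In several important cases, factorizations of doubtful functoriality have been replaced by functorial ones. This was done for the equivariant model structure on diagrams of spaces in \cite{ChornyLoc}, for model structures of Hurewicz type by Barthel and Riehl \cite{BR}, and for pro-objects in a functorial model category by Barnea and Schlank \cite{BS}. A basic case remained: the projective model structure of Chorny and Dwyer \cite{CD} on the category $\sS^{\cat K}$ of small functors from a large simplicial category \cat K to the category $\sS$ of simplicial sets. Its known factorizations involve choices. The same is true of the model structures for Goodwillie calculus derived from it \cite{BCR}, and a non-functorial localization theory was developed for small functors in \cite{BC}. These papers leave open whether a different construction could be functorial. We show that none can.

\begin{theorem}[The obstruction for small diagrams]\label{small}
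Let \cat K be a cocomplete simplicial category satisfying the following conditions:
\begin{enumerate}
\item The underlying category of \cat K has a faithful functor to sets;
\item There is a proper class of maps $f_i\colon A\to B_i$ with a common domain, such that $f_i$ and $f_j$ factor through each other only when $i=j$.
\end{enumerate}
Then the maps of $\sS^{\cat K}$ have no functorial factorization into a projective cofibration followed by an objectwise fibration.
\end{theorem}

The conditions hold for $\sS$, for $\sS^{\mathrm{op}}$, and for commutative rings. The conclusion excludes both functorial factorizations, in the projective model structure and in every left Bousfield localization of it.

One could hope to repair such an example by keeping its weak equivalences and changing its cofibrations. In general this is impossible as well. By a \emph{functorial cofibrant replacement} we mean an endofunctor $Q$ with cofibrant values and a natural weak equivalence $Q\to\Id$.

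\begin{theorem}\label{intrinsic}
There is a proper, class-cofibrantly generated model category \cat M, which may be taken simplicial or stable, with the following properties:
\begin{enumerate}
\item No model structure on \cat M with the same weak equivalences has a functorial cofibrant replacement;
\item No model structure on {\rm pro-}\cat M whose weak equivalences are the strict ones has a functorial cofibrant replacement.
\end{enumerate}
\end{theorem}

Thus the strict model structure on pro-objects of a proper model category \cite{Isaksen}, which is the main example of \cite{Chorny}, need not have functorial factorizations. The hypothesis on the base category in \cite{BS} cannot be omitted.

In both theorems some object has a proper class of subobjects, and the proofs depend on this. The method comes from the work of Isbell \cite{Isbell} and Freyd \cite{Freyd} on categories with no faithful functor to sets; see \cite{DL} for its use in homotopy categories. Our last result shows that functoriality can fail even in the most familiar concrete category.

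\begin{theorem}\label{top}
The category of all topological spaces has a model structure with the following properties:
\begin{enumerate}
\item The weak equivalences are the weak homotopy equivalences, and the identity functor is a left Quillen equivalence from Quillen's model structure to this one;
\item There is a $\mathbb Z/2$-equivariant weak equivalence from a point to a three-point space which has no equivariant factorization into a trivial cofibration followed by a fibration.
\end{enumerate}
In this model structure neither factorization can be made functorial.
\end{theorem}

The proof requires a small object argument for a class of maps whose domains have unbounded size. The larger a lifting problem is, the weaker its requirements are made, so that the construction can stop.

\begin{remark}
All our categories are locally small, and all our model categories have small limits and colimits. The non-existence statements hold even if global choice is assumed. We do not decide whether every model category is connected by a zig-zag of Quillen equivalences to one with functorial factorizations; see Remarks~\ref{invariance} and~\ref{onestep}.
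\end{remark}

\paragraph{\bf Plan of the paper:}
We prove Theorem~\ref{small} in Section~\ref{proof} and give examples in Section~\ref{examples}. Section~\ref{constant} contains the proof of Theorem~\ref{intrinsic}. The point-set topology needed for Theorem~\ref{top} is collected in Section~\ref{prelim}, and the theorem is proved in Section~\ref{application}. The last two sections are independent of the earlier ones.

\section{Proof of the obstruction for small diagrams}\label{proof}
Write $R^K=\hom(K,-)$ for a representable functor on \cat K. A simplicial functor $\cat K\to\sS$ is \emph{small} if it is a small weighted colimit of representables. Colimits of small functors are computed objectwise. By \cite[Theorem~3.1]{CD}, the objectwise weak equivalences and fibrations define a model structure on $\sS^{\cat K}$. Its proof shows that every cofibrant object is a retract of a cell complex built from the maps
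\[
R^K\times\partial\Delta^n\longrightarrow R^K\times\Delta^n,\qquad K\in\cat K,\ n\geq0.
\]

\begin{proof}[Proof of Theorem~\ref{small}]
Let $\cat K_0$ be the underlying category of \cat K. For $X\in\sS^{\cat K}$, let $X_0\colon\cat K_0\to\Set$ be the functor of vertices. Attaching a cell with $n=0$ adds a summand $\cat K_0(K,-)$ to $X_0$, and attaching a cell with $n>0$ does not change $X_0$. So for cofibrant $X$ the functor $X_0$ lies in the category \cat P of retracts of small coproducts of representable functors $\cat K_0\to\Set$.

We first construct a faithful functor $\cat P\to\Set$. Composing the functor of condition (1) with the contravariant power set gives a faithful functor $V\colon\cat K_0^{\mathrm{op}}\to\Set$ with non-empty values. For $F\in\cat P$ put
\[
|F|=\int^{K}F(K)\times V(K),\qquad\text{so that}\qquad
\Bigl|\coprod_j\cat K_0(K_j,-)\Bigr|=\coprod_jV(K_j).
\]
In particular these coends are sets. A map $\coprod_j\cat K_0(K_j,-)\to\coprod_l\cat K_0(L_l,-)$ consists of an index $l(j)$ and a map $L_{l(j)}\to K_j$ for each $j$. The induced map of sets determines $l(j)$, since $V(K_j)\neq\emptyset$. It then determines $L_{l(j)}\to K_j$, since $V$ is faithful. Faithfulness passes to retracts, so $|-|$ is faithful on \cat P.

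Now suppose that a functorial factorization exists. The terminal functor $\ast$ is represented by the initial object of \cat K, so it is cofibrant. Form the cone $CX=(X\times\Delta^1)\amalg_{X\times\{1\}}\ast$ and factor the inclusion of its apex:
\[
\ast\longrightarrow Z(X)\longrightarrow CX.
\]
The object $Z(X)$ is cofibrant, so $\Gamma(X)=|Z(X)_0|$ defines a functor $\Gamma\colon\sS^{\cat K}\to\Set$. A Kan fibration with non-empty total space and connected base is surjective on vertices. Hence $Z(X)_0\to(CX)_0$ is an objectwise surjection.

Suppose that $\Gamma(g)=\Gamma(g')$ for two maps $g,g'\colon X\to X'$. Then $Z(g)_0=Z(g')_0$, hence $(Cg)_0=(Cg')_0$, hence $g_0=g'_0$. By the Yoneda lemma,
\begin{equation}\label{faithful}
\Gamma(g)=\Gamma(g')\ \text{ implies }\ g=g'\quad\text{whenever $X$ is representable.}
\end{equation}

Let $u_i,v_i\colon R^A\to P_i$ be the two maps to the pushout $P_i=R^A\amalg_{R^{B_i}}R^A$. The composites $u_if_j^*$ and $v_if_j^*$ correspond to the two copies of $f_j$ in
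\[
P_i(B_j)_0=\cat K_0(A,B_j)\amalg_{\cat K_0(B_i,B_j)}\cat K_0(A,B_j).
\]
They are equal exactly when $f_j$ factors through $f_i$. Let $D_i\subset\Gamma(R^A)$ be the equalizer of $\Gamma(u_i)$ and $\Gamma(v_i)$. By \eqref{faithful}, $f_j$ factors through $f_i$ if and only if the image of $\Gamma(f_j^*)$ lies in $D_i$.

If $D_i=D_j$, then $f_i$ and $f_j$ factor through each other, and so $i=j$. The set $\Gamma(R^A)$ therefore has a proper class of subsets, which is a contradiction.
\end{proof}

\section{Example: Small functors on spaces and on rings}\label{examples}

\begin{proposition}\label{conditions}
The conditions of Theorem~\ref{small} hold for $\sS$, for $\sS^{\mathrm{op}}$, and for the category of commutative rings with the discrete enrichment.
\end{proposition}
\begin{proof}
All three categories are cocomplete. Condition (1) is clear for $\sS$ and for rings, and the power set functor gives it for $\sS^{\mathrm{op}}$. For condition (2) we construct objects $B_\kappa$ under $A$, indexed by the infinite cardinals, such that maps in both directions between $B_\kappa$ and $B_\lambda$ force $\kappa=\lambda$.

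For rings, take $A=\mathbb Q$ and let $B_\kappa$ be an extension field of cardinality $\kappa$.

For $\sS^{\mathrm{op}}$, take $A=\Delta^1/\partial\Delta^1$. Let $B_\kappa$ be the one-dimensional simplicial set with vertex set $\kappa$ and one edge $x\to y$ for each pair $x\ne y$. Map all these edges to the non-degenerate edge of $A$. A map $B_\kappa\to B_\lambda$ over $A$ cannot make such an edge degenerate, so it is injective on vertices.

For $\sS$, let $A=\{s,t\}$ be discrete. Let $B_\kappa$ be one-dimensional, with vertices $s,t,x',x''$ for $x\in\kappa$, and with edges
\[
s\to x'\to x''\to t\quad(x\in\kappa),\qquad x''\to y'\quad(x\ne y).
\]
The displayed paths are the only strings of three composable edges from $s$ to $t$, even if degenerate edges are allowed. So a map $B_\kappa\to B_\lambda$ under $A$ sends $x',x''$ to $\varphi(x)',\varphi(x)''$ for some $\varphi\colon\kappa\to\lambda$. The edges $x''\to y'$ force $\varphi$ to be injective.
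\end{proof}

\begin{corollary}
Neither factorization can be made functorial in the projective model structures on $\sS^{\sS}$ and $\sS^{\sS^{\mathrm{op}}}$, or in the homotopy and $n$-excisive model structures on $\sS^{\sS}$ of \cite{BCR}. The generating classes of the two projective model structures permit the non-functorial version of the generalized small object argument, but not the functorial version.
\end{corollary}
\begin{proof}
In all these model structures the cofibrations are the projective ones, and every fibration is an objectwise fibration. So Theorem~\ref{small} applies. The generating classes permit the non-functorial version by \cite[\S3]{CD}. The functorial version would produce a factorization excluded by Theorem~\ref{small}.
\end{proof}

\begin{remark}\label{invariance}
The model category $\sS^{\sS^{\mathrm{op}}}$ is Quillen equivalent to the equivariant model category of maps of spaces \cite[\S4]{CD}, which has functorial factorizations \cite{ChornyLoc}. So the existence of functorial factorizations is not invariant under Quillen equivalence.
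\end{remark}

\section{Eventually constant diagrams and their pro-objects}\label{constant}
We need a consequence of functoriality which mentions only the weak equivalences. Let $\Lambda$ be the category $\bullet\leftarrow\bullet\to\bullet$, and let $\Ho(\cat M^\Lambda)$ be the localization at the objectwise weak equivalences. For every model category \cat M, the constant diagram functor $\Delta\colon\Ho(\cat M)\to\Ho(\cat M^\Lambda)$ has a left adjoint, the derived pushout \cite[10.7]{DS}. A commutative square
\begin{equation}\label{square}
\begin{CD}
W @>>> X\\
@VVV @VV{u}V\\
X @>>{v}> P
\end{CD}
\end{equation}
is a map $\eta\colon D\to\Delta P$ in $\cat M^\Lambda$, where $D=(X\leftarrow W\to X)$. It is a homotopy pushout exactly when $\eta$ is a universal arrow from $D$ to the functor $\Delta$ between the homotopy categories. This condition depends only on the weak equivalences.

\begin{proposition}\label{bound}
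Let \cat M be a model category with a functorial cofibrant replacement, and let $X,Y\in\cat M$. Then the cardinality of $\Ho(\cat M)(P,Y)$ is bounded, as \eqref{square} ranges over the homotopy pushout squares with the given $X$.
\end{proposition}
\begin{proof}
We may assume that $Y$ is fibrant. Then every element of $\Ho(\cat M)(P,Y)$ is represented by a map $g\colon QP\to Y$. Applying $Q$ to \eqref{square} gives a strictly commutative homotopy pushout square $Q\eta\colon QD\to\Delta QP$.

Suppose that $g$ and $g'$ have the same composites with $Qu$ and with $Qv$. Then $\Delta g\circ Q\eta=\Delta g'\circ Q\eta$, so $g=g'$ in $\Ho(\cat M)$ by universality. The cardinality of $\Hom(QX,Y)\times\Hom(QX,Y)$ is therefore a bound.
\end{proof}

Let \cat V be either $\sS$ or the category $\Ch(k)$ of unbounded chain complexes over a field, with the standard model structure. Let \cat M be the category of diagrams consisting of an object $X_\bot\in\cat V$ and maps $X_\bot\to X_i$, one for each ordinal $i$, which are isomorphisms for all sufficiently large $i$. We may take these isomorphisms to be identities, so that a diagram is specified by a set of data.

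Write $F_\bot V$ for the constant diagram at $V$. Write $F_iV$ for the diagram which is $V$ at $i$ and initial elsewhere. These functors are left adjoint to the evaluations.

\begin{proposition}
The objectwise weak equivalences and fibrations make \cat M a proper, class-cofibrantly generated model category. It is simplicial if $\cat V=\sS$ and stable if $\cat V=\Ch(k)$.
\end{proposition}
\begin{proof}
Let $\cat M_\alpha$ consist of the diagrams for which $X_\bot\to X_i$ is invertible for $i\geq\alpha$. It is equivalent to a category of diagrams over a small poset and has the projective model structure. A map $X\to Y$ is a cofibration when $X_\bot\to Y_\bot$ and all the maps $X_i\amalg_{X_\bot}Y_\bot\to Y_i$ are cofibrations.

The full inclusions $\cat M_\alpha\subset\cat M_\beta$ preserve limits and colimits, and the simplicial structure when $\cat V=\sS$. They preserve and reflect the three classes of maps. Every set of objects lies in some $\cat M_\alpha$. So \cat M inherits the model category axioms, properness, and the last two properties.

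As generating classes take the maps $F_\bot g$ and $F_ig$, with $g$ a standard generating (trivial) cofibration of \cat V. Their domains are finitely presentable. For $f$ in $\cat M_\alpha$, let $S(f)$ be the coproduct of the generators $F_\bot g$ and $F_ig$ with $i<\alpha$, taken over all their morphisms to $f$. For $i\geq\alpha$, every morphism $F_ig\to f$ factors through $F_\bot g$. Hence every morphism from a generator to $f$ factors through $S(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intrinsic}]
If $\cat V=\sS$, put $V=\Delta^0$ and let $K$ be a Kan complex of type $K(\mathbb Z/2,1)$. If $\cat V=\Ch(k)$, let $V$ and $K$ be $k$ in degrees $0$ and $1$ respectively. For an infinite ordinal $\alpha$ set
\[
X=F_\bot V,\qquad Y=F_\bot K,\qquad W_\alpha=\coprod_{i<\alpha}F_iV,\qquad P_\alpha=X\amalg_{W_\alpha}X.
\]
The evident map $W_\alpha\to X$ is objectwise a cofibration between cofibrant objects. Homotopy pushouts in \cat M are detected objectwise, so the square defining $P_\alpha$ is a homotopy pushout.

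The diagram $P_\alpha$ has the value $V$ at each $i<\alpha$ and the value $V\amalg V$ elsewhere. Replacing each of these copies of $V$ by the standard cylinder gives a cofibrant replacement. Its colimit is the graph $\Theta_\alpha$ with two vertices joined by $|\alpha|$ edges, or the cellular chain complex of that graph. Since the colimit is a left Quillen functor with right adjoint $F_\bot$,
\[
\Ho(\cat M)(P_\alpha,Y)\cong H^1(\Theta_\alpha),
\]
with coefficients in $\mathbb Z/2$ or $k$. This set has at least $2^{|\alpha|}$ elements. The conclusion of Proposition~\ref{bound} fails, and it depends only on the weak equivalences. This proves (1).

Since \cat M is proper, pro-\cat M has the strict model structure \cite{Isaksen}. The inclusion of the constant pro-objects is fully faithful. It preserves finite colimits, cofibrations, fibrations and weak equivalences. Hence it preserves homotopy pushouts and cylinder objects, and it is fully faithful on homotopy categories. The same squares now prove (2).
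\end{proof}

\begin{remark}\label{onestep}
There is no left Quillen equivalence $L\colon\cat N\to\cat M$ from a model category with a functorial cofibrant replacement $Q'$. Indeed, let $U$ be the right adjoint. The functor $Q=LQ'U$ would have cofibrant values, and $Q\to\Id$ would be a weak equivalence on fibrant objects. The objects $W_\alpha$, $X$ and $P_\alpha$ are fibrant, so the proof of Proposition~\ref{bound} would apply to our squares.
\end{remark}

\section{Preliminaries on filters and cell attachments}\label{prelim}
From now on a space is an arbitrary topological space. We use filters of increasing size to express weaker and weaker convergence conditions.

\begin{definition}
A \textbf{shape} is a set with a filter, possibly the improper one. A \textbf{morphism} of shapes is a function under which preimages of filter sets are filter sets. A subset is \textbf{positive} if it meets every filter set. A shape is \textbf{free} if the complement of each point is a filter set.

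For an ordinal $\alpha$, let $G_\alpha$ be the set of finite subsets of $\omega_\alpha$, with the filter generated by the sets $\{s\mid s\supset s_0\}$. The \textbf{rank} $\rk E$ of a shape $E$ is the least $\alpha$ for which there is a morphism $G_\alpha\to E$, or $\infty$ if there is none. A shape $H$ has \textbf{type} $\alpha$ if there are morphisms $G_\alpha\to H\to G_\alpha$.
\end{definition}

Products of two shapes exist and carry the product filter.

\begin{proposition}\label{shapes}
\begin{enumerate}
\item If $\rk E\leq\alpha$, then $E\times G_\alpha$ has type $\alpha$.
\item If $H$ has type $\beta\geq\alpha$, every morphism $H\to E$ lifts to $E\times G_\alpha$.
\item A shape of type $\alpha$ is free, and the least cardinality of a positive subset of it is $\aleph_\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\beta\geq\alpha$, intersection with $\omega_\alpha$ is a morphism $G_\beta\to G_\alpha$. This gives (1) and (2). The shape $G_\alpha$ is free. Its positive subsets are the cofinal ones, and they have cardinality $\aleph_\alpha$. A shape mapping to a free shape is free, and morphisms take positive sets to positive sets. This gives (3).
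\end{proof}

\begin{definition}
Let $b,z,z'$ be points of a space $Z$. A \textbf{whisker} at $b$ is a copy of $[0,1]$ with $0$ glued to $b$; its \textbf{tip} is the point $1$.

Let $H$ be a free shape. To attach a \textbf{broom} of shape $H$ at $b$, with \textbf{ends} $z,z'$, add one whisker at $b$ for each $h\in H$. Call a subset $U$ open if it is open in $Z$ and in each whisker and if, whenever $z\in U$ or $z'\in U$, the indices of the tips lying in $U$ form a filter set.

For $k=1,2,3$, a \textbf{tie of kind $k$} is a broom whose shape is $\omega_k$ with the filter of co-bounded sets. We write $x\sim_ky$ if some $\omega_k$-sequence converges to both $x$ and $y$.
\end{definition}

The ends of a tie of kind $k$ are related by $\sim_k$, and continuous maps preserve $\sim_k$. Attaching a broom is a pushout along a map from the discrete three-point space. To extend $p\colon Z\to Y$ over a broom is to give an $H$-indexed family of paths from $p(b)$ whose endpoints converge along the filter to both $p(z)$ and $p(z')$.

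By an \emph{elementary cell} we mean a tie, a broom whose two ends coincide, or a cylinder $D^n\times[0,1]$ attached along $D^n\times\{0\}$. A whisker is the case $n=0$. The \emph{open cell} is the set of new points, $H\times(0,1]$ or $D^n\times(0,1]$. We call its second coordinate the \emph{height}.

\begin{proposition}\label{cells}
Let $X\to Z$ be a transfinite composite of attachments of elementary cells.
\begin{enumerate}
\item Every stage is a closed subspace of $Z$, and every point outside $X$ is closed. A compact subset meets only finitely many open cells.
\item The map $X\to Z$ is a weak homotopy equivalence.
\item Suppose that $x\sim_ky$ in $Z$ and $x\ne y$. Then either $x,y\in X$ and $x\sim_ky$ in $X$, or $x,y\in\cl{z,z'}$, where $z,z'$ are the ends of one of the attached ties of kind $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Each attachment is a closed embedding. Its new points are closed, because the shapes are free. Both properties pass to transfinite composites. By transfinite induction we also have:
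\begin{itemize}
\item[$(*)$] a subset of $Z\smallsetminus X$ is closed if its intersection with each open cell is closed in $Z$.
\end{itemize}
So a choice of points in distinct open cells gives a closed discrete subset. This proves the statement about compact sets.

(2) By (1) it suffices to treat one cell, and only a broom needs an argument. Let $Z'$ be obtained from $Z_0$ by attaching a broom. Let $Z''$ be the same set with the finer topology in which the condition on the tips is dropped. Then $Z''$ deformation retracts to $Z_0$. We show that every map $g\colon\Delta^n\to Z'$ is continuous as a map to $Z''$, so that the two spaces have the same singular simplices.

The two topologies agree on the open cell, which is open in both. Suppose $g(t)\in Z_0$, and let $U$ be an open neighbourhood of $g(t)$ in $Z''$. We may assume that $U$ contains no point of height $\geq\frac12$. The set $U^+=U\cup(H\times(\frac12,1])$ is open in $Z'$. Each $\{h\}\times(\frac12,1]$ is open and closed in $U^+$, since $H$ is free. So a connected neighbourhood of $t$ which maps into $U^+$ maps into $U$.

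(3) Take an $\omega_k$-sequence converging to $x$ and $y$. We may pass to cofinal subsequences. By $(*)$, a sequence with its terms in distinct open cells has no limit. Since $\omega_k$ is regular, we may assume that the sequence lies in $X$ or in a single open cell. In the first case we are done, as $X$ is closed.

In the second case we may assume that all heights are at least some $\varepsilon>0$, since $\omega_k$ has uncountable cofinality. The sets $D^n\times[\varepsilon,1]$ and $\{h\}\times[\varepsilon,1]$ are closed Hausdorff subspaces, in which limits are unique. So the cell is a broom, and we may assume that the terms lie on distinct whiskers. Then no point of the open cell is a limit. If $z,z'$ are the ends, the set $(H\times[\varepsilon,1])\cup\cl{z,z'}$ is closed. Hence $x,y\in\cl{z,z'}$.

If $z=z'$, this point is not closed, so it lies in $X$. The constant sequence at $z$ then shows that $x\sim_ky$ in $X$. Otherwise the cell is a tie, of kind $l$ say, and $l\geq k$ because the whiskers are distinct. If $l>k$, their indices form a bounded set $H_0\subset\omega_l$. Then $H_0\times[\varepsilon,1]$ is a closed set which contains the sequence but not $x$. This is impossible, so $l=k$.
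\end{proof}

\begin{definition}
Let $H$ be a free shape. To attach a \textbf{link} of shape $H$ from $a$ to $a'$, based at $b$, first attach a broom of shape $H$ at $b$ with both ends at $a'$. Its tips are the \textbf{link points}. Then, for each link point $u$, attach at $b$ a tie of kind $2$ with ends $u,a$ and a tie of kind $3$ with ends $u,a'$.
\end{definition}

For points $r,y,y'$ of a space $Y$, let $E(r;y,y')$ be the set of the following triples of data:
\begin{itemize}
\item a path from $r$ to some point $w$;
\item an $\omega_2$-sequence of paths from $r$ whose endpoints converge to $w$ and $y$;
\item an $\omega_3$-sequence of paths from $r$ whose endpoints converge to $w$ and $y'$.
\end{itemize}
Give it the filter generated by the conditions $w\in U$, for $U$ a neighbourhood of $y'$. Extensions of $p\colon Z\to Y$ over a link as above are then the same as morphisms of shapes $H\to E$, where $E=E(pb;pa,pa')$.

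If $\rk E\leq\alpha$, the \emph{universal link of type $\alpha$} is the link of shape $E\times G_\alpha$, mapped to $Y$ by the projection to $E$. Morphisms of shapes induce maps of links. So Proposition~\ref{shapes}(2) gives:
\begin{itemize}
\item[$(**)$] if a link with a shape of type $\geq\alpha$ is mapped to $Y$ by a morphism to $E$, then this map lifts to the universal link of type $\alpha$, respecting the three attaching points.
\end{itemize}

\section{Application: A model structure on topological spaces}\label{application}
For an ordinal $\xi$ we write $2\xi$ for the ordinal product $2\cdot\xi$, so that $2\xi+2=2(\xi+1)$. Define cardinals recursively by
\[
\mu_\xi=\aleph_{2\xi+1}+\sup_{\eta<\xi}\kappa_\eta,\qquad\kappa_\xi=2^{\mu_\xi}.
\]
They increase without bound, $|\xi|\leq\mu_\xi$, and $\kappa_\xi^{\mu_\xi}=\kappa_\xi$.

A \emph{flag} at a point $o$ of a space is a pair $(b,a)$ with $b\in\cl{o}$ and $a\sim_1b$. If $o$ is closed, then $b=o$. The extra point $b$ is needed only because we have to factor maps between arbitrary spaces.

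\begin{definition}
Let $L$ be a set, whose elements we call \textbf{leaves}. Let $A$ consist of a point $o$ and, for each $j\in L$, two points $b_j,a_j$ and an $\omega_1$-sequence. Give $A$ the finest topology in which $b_j\in\cl{o}$ and the $j$-th sequence converges to $b_j$ and $a_j$. Thus a map out of $A$ is a point together with a family of flags at it and sequences witnessing them.

Assign to each leaf a \textbf{level} $\ell_j$, an ordinal or $\infty$, such that
\begin{equation}\label{size}
\text{for every ordinal $\eta$, at most $\kappa_\eta$ leaves have level $\leq\eta$.}
\end{equation}
Let $B$ be obtained from $A$ by attaching:
\begin{enumerate}
\item a whisker at $o$ with tip $v$, and a tie of kind $1$ at $o$ with ends $o,v$;
\item for every $j$, a link from $v$ to $v$ based at $b_j$, with a shape of type $0$;
\item for every $j$ with $\ell_j\ne\infty$, two links based at $b_j$: one from $v$ to $a_j$ with a shape of type $2\ell_j$, and one from $a_j$ to $v$ with a shape of type $2\ell_j+1$.
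\end{enumerate}
Any such inclusion $A\to B$ is a \textbf{star}, with \textbf{root} $o$ and \textbf{centre} $v$. We denote by $J$ the class of all stars and all inclusions $D^n\times\{0\}\to D^n\times[0,1]$.
\end{definition}

A relative $J$-cell complex is built from elementary cells, so Proposition~\ref{cells} applies to it.

\begin{proposition}\label{flags}
Let $Z'\to Z$ be a relative $J$-cell complex. Suppose that $b\in Z'$ and $a\sim_1b$ in $Z$. Then either $a\in Z'$ and $a\sim_1b$ in $Z'$, or $a$ is the centre of an attached star whose root $o'$ lies in $Z'$ and satisfies $b\in\cl{o'}$.
\end{proposition}
\begin{proof}
We may assume $a\neq b$. By Proposition~\ref{cells}(3), it remains to treat the case $a,b\in\cl{o'}\cup\{v'\}$, where $o'$ and $v'$ are the root and centre of an attached star. Since $v'\notin Z'$, we have $b\in\cl{o'}$. Points outside $Z'$ are closed, so $o'\in Z'$. If $a\ne v'$, the constant sequence at $o'$ converges to $a$ and $b$ in $Z'$.
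\end{proof}

The next proposition replaces the small object argument. We fix a threshold $\xi$. The part of a lifting problem below level $\xi$ is small, and we solve it by attaching a cell. The part above level $\xi$ is solved automatically, because each new centre is linked to all earlier flags at its root to which it can be linked over $Y$.

\begin{proposition}\label{factor}
Every map $X\to Y$ factors as a relative $J$-cell complex followed by a map in $J$-{\rm inj}.
\end{proposition}
\begin{proof}
We construct spaces $X=Z^0\subset Z^1\subset\cdots$ over $Y$, and write $p$ for all the maps to $Y$. Put $O_0=Z^0$ and $O_n=Z^n\smallsetminus Z^{n-1}$. Round $n$ builds $Z^{n+1}$ from $Z^n$, and all the stars attached in it have their roots in $O_n$.

\emph{Requests.} For round $n$ choose an ordinal $\xi$ such that
\[
\mu_\xi\geq|Z^n|+\bigl(2+|Y^{[0,1]}|\bigr)^{\aleph_3},
\]
and such that every shape $E(r;y,y')$ has rank $\leq2\xi$ or rank $\infty$. These shapes have cardinality at most $\mu_\xi$. A \emph{request} in the space built so far consists of:
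\begin{itemize}
\item a point $o\in O_n$;
\item an extension $c$ of $p$ over part (1) of a star with root $o$, with $y$ denoting the image of the centre;
\item a set $D$ of flags at $o$ and a function $\ell\colon D\to\xi$ satisfying \eqref{size}, such that for every $f=(b,a)\in D$,
\[
\rk E(pb;y,pa)\leq2\ell(f),\qquad\rk E(pb;pa,y)\leq2\ell(f)+1.
\]
\end{itemize}
Here $|D|\leq\mu_\xi$. So a space of cardinality at most $\kappa_\xi$ has at most $\kappa_\xi^{\mu_\xi}=\kappa_\xi$ requests.

To \emph{serve} a request, attach a star with root $o$ and with one leaf for \emph{every} flag $f=(b,a)$ at $o$ in the current space. If $f\in D$, its level is $\ell(f)$. If $f\notin D$, its level is $\xi$ when neither of the two displayed ranks is $\infty$, and $\infty$ otherwise. Map part (1) to $Y$ by $c$, and use universal links of the required types for parts (2) and (3).

These links exist. For part (3) this follows from the rank conditions and the choice of $\xi$. For part (2), the relation $pb\in\cl{po}$ gives a path from $pb$ to $po$, and $c$ continues it to $y$. This path and the constant sequences at it form an element of $E(pb;y,y)$ which lies in every filter set, so this shape has rank $0$. If the current space has cardinality at most $\kappa_\xi$, then the levels satisfy \eqref{size}, and at most $\kappa_\xi$ points are added.

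\emph{The round.} Starting from $Z^n$, make $\kappa_\xi^+$ successive passes. In each pass, serve one after another all the requests that exist at its beginning. Take colimits at limit stages. Every space before the end has cardinality at most $\kappa_\xi$, so the process is well defined. After all the passes, attach a cylinder for every morphism from an inclusion $D^m\times\{0\}\to D^m\times[0,1]$ to $p$. The result is $Z^{n+1}$.

Let $Z=\bigcup_nZ^n$. Then $X\to Z$ is a relative $J$-cell complex. By Proposition~\ref{cells}(1), every map $D^m\to Z$ factors through some $Z^n$, so $p\colon Z\to Y$ is a Serre fibration.

\emph{Lifting against stars.} Consider a commutative square
\[
\begin{CD}
A @>{\varphi}>> Z\\
@VVV @VV{p}V\\
B @>>{\psi}> Y
\end{CD}
\]
with a star on the left. We keep the names $o,b_j,a_j$ for the images of these points in $Z$. Suppose $o\in O_n$, and let $\xi$ be the ordinal of round $n$. All $b_j$ lie in the closed subspace $Z^n$. By Proposition~\ref{flags}, each $a_j$ either lies in $Z^n$ or is the centre of a star attached in round $n$.

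At most $\kappa_\xi$ leaves have level $\leq\xi$. Since $\kappa_\xi^+$ is regular, the corresponding points $a_j$ all exist at the beginning of some pass. By Proposition~\ref{flags}, the corresponding pairs $(b_j,a_j)$ are already flags at that time. Let $D$ be the set of the flags $(b_j,a_j)$ with $\ell_j<\xi$. For $f\in D$, let $\ell(f)$ be the least level of a leaf mapping to $f$. Let $c$ be the restriction of $\psi$ to part (1).

These data form a request: condition \eqref{size} is inherited from the given star, and $\psi$ witnesses the rank conditions. The request is served during the chosen pass, by a star with centre $v$, say. Lift part (1) of $B$ to part (1) of that star. For each $j$ the flag $(b_j,b_j)$ is a leaf of that star, so $Z$ contains the universal link of type $0$ from $v$ to $v$ based at $b_j$. By $(**)$, part (2) of $B$ lifts.

It remains to lift the two links in part (3), for each leaf $j$ with $\ell_j\neq\infty$. The map $\psi$ shows that neither $E(pb_j;pv,pa_j)$ nor $E(pb_j;pa_j,pv)$ has rank $\infty$. By Proposition~\ref{flags} there are three cases.
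\begin{enumerate}
\item The flag $(b_j,a_j)$ existed before the star of $v$ was attached. Then it is a leaf of that star, of some level $m\leq\xi$. We have $m\leq\ell_j$, by the definition of $\ell$ if $\ell_j<\xi$ and trivially otherwise. The universal links of types $2m$ and $2m+1$ receive the required lifts by $(**)$.
\item We have $a_j=v$. Both links lift to the universal link of type $0$ based at $b_j$.
\item The point $a_j$ is the centre of a later star of round $n$, with root $o'$ and $b_j\in\cl{o'}$. Then $\ell_j>\xi$, by the choice of the pass. The tips of the tie of kind $1$ belonging to $v$ converge to $v$ and to $o$, hence also to $b_j$. So $(b_j,v)$ is a flag at $o'$, and it is a leaf of the later star of some level $m\leq\xi$. Thus $Z$ contains universal links in both directions between $v$ and $a_j$, based at $b_j$, of types at most $2\xi+1$. The links to be lifted have types at least $2\xi+2$, so $(**)$ applies.
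\end{enumerate}
Different links of $B$ meet only in their attaching points. These lifts therefore combine to a lift $B\to Z$.
\end{proof}

We now define the invariant which obstructs symmetry. For points $a,a'$ of a space $Z$, put
\[
T_Z(a,a')=\{u\in Z\mid u\sim_2a\ \text{and}\ u\sim_3a'\}.
\]
Let $\lambda_Z(a,a')$ be the least cardinality of a subset of $T_Z(a,a')$ with $a'$ in its closure, or $\infty$ if there is none. Every continuous map $g\colon Z\to Z'$ satisfies
\begin{equation}\label{monotone}
\lambda_{Z'}(ga,ga')\leq\lambda_Z(a,a').
\end{equation}

\begin{proposition}\label{asymmetry}
Let $\{o\}\to Z$ be in $J$-{\rm cof}. Let $o,a,a'$ be distinct points with $a\sim_1o$ and $a'\sim_1o$. If $\lambda_Z(a,a')=\lambda_Z(a',a)$, then both are $\infty$.
\end{proposition}
\begin{proof}
By Proposition~\ref{factor} and the retract argument, $Z$ is a retract, under $\{o\}$, of a relative $J$-cell complex. By \eqref{monotone}, the inclusion of a retract preserves $\lambda$. So we may assume that $\{o\}\to Z$ is a relative $J$-cell complex. Then all points are closed. By Proposition~\ref{flags}, $a$ and $a'$ are centres of stars, and in particular they are not link points. By symmetry we may assume that $a$ was attached after $a'$.

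By Proposition~\ref{cells}(3), a point $u$ satisfies $u\sim_2a$ exactly when it is $a$ or a link point of a link from $a$. Likewise $u\sim_3a'$ exactly when $u$ is $a'$ or a link point of a link to $a'$. Hence $T_Z(a,a')$ is the set of link points of the links from $a$ to $a'$.

Let $S\subset T_Z(a,a')$. If $S$ is positive in the shape of one of these links, then $a'\in\overline S$. Otherwise $S$ is closed by $(*)$, and $a'\notin\overline S$. By Proposition~\ref{shapes}(3), $\lambda_Z(a,a')=\aleph_\alpha$, where $\alpha$ is the least type of a link from $a$ to $a'$, and the value is $\infty$ if there is no such link. The same description holds for $\lambda_Z(a',a)$.

All links between $a$ and $a'$ belong to the star of $a$. They come from the leaves $j$ with $\ell_j\ne\infty$ and $a_j\mapsto a'$. If there are no such leaves, both values are $\infty$. If there are some, let $m$ be their least level. Then
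\[
\lambda_Z(a,a')=\aleph_{2m}\ne\aleph_{2m+1}=\lambda_Z(a',a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Take the weak homotopy equivalences as weak equivalences and $J$-inj as fibrations. Define the cofibrations by the left lifting property against trivial fibrations. We verify the axioms by the mixing argument of Cole \cite{Cole}. Only the factorizations and one lifting axiom need proof.

By Proposition~\ref{factor}, every map in $J$-cof is a retract of a relative $J$-cell complex. By Proposition~\ref{cells}(2), it is a trivial cofibration. So Proposition~\ref{factor} gives one of the factorizations. Conversely, factor a trivial cofibration in this way. The second factor is a trivial fibration, so the retract argument puts the given map in $J$-cof. This proves the lifting axiom.

Every fibration is a Serre fibration, so every Quillen cofibration is a cofibration. Write an arbitrary map as $qi$, with $i$ a Quillen cofibration and $q$ a weak equivalence. Write $q=pj$ with $j\in J$-cof and $p\in J$-inj. Then $ji$ is a cofibration and $p$ is a trivial fibration. We have a model structure, and (1) follows.

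For (2), let $Y=\{y_*,y_0,y_1\}$ be indiscrete, and let $\tau$ exchange $y_0$ and $y_1$. The inclusion $f$ of $y_*$ is an equivariant weak equivalence. Suppose that it factors as
\[
\{o\}\longrightarrow Z\stackrel{p}{\longrightarrow}Y,
\]
a trivial cofibration followed by a fibration, where $Z$ has an involution $\tau$ which fixes $o$ and commutes with $p$.

Choose $\xi$ with $\kappa_\xi\geq|Z|$. Take a star $A\to B$ with one leaf of level $\xi$ for each $a\in Z$ such that $a\sim_1o$, and with shapes $G_0$, $G_{2\xi}$ and $G_{2\xi+1}$. Map $A$ to $Z$ by the flags $(o,a)$. Since $Y$ is indiscrete, the composite $A\to Y$ extends to a map $B\to Y$ sending the centre to $y_0$. Choose a lift $B\to Z$, and let $v$ be the image of the centre. Then $p(v)=y_0$ and $v\sim_1o$. The images of the link points show that
\[
\lambda_Z(v,a)\neq\infty\quad\text{for every }a\sim_1o.
\]

The point $\tau v$ satisfies $\tau v\sim_1o$, so $\lambda_Z(v,\tau v)\ne\infty$. The points $o,v,\tau v$ are distinct, since their images in $Y$ are. The homeomorphism $\tau$ exchanges $v$ and $\tau v$, so $\lambda_Z(v,\tau v)=\lambda_Z(\tau v,v)$. This contradicts Proposition~\ref{asymmetry} and proves (2).

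Finally, since $f$ is a weak equivalence, either kind of factorization of $f$ consists of a trivial cofibration followed by a fibration. A functorial factorization would carry the involution of $f$ to an involution of the middle space. By (2), there is no functorial factorization of either kind.
\end{proof}

\end{document}
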